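\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\omg}{\omega_1}
\newcommand{\ww}{\omega^\omega}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\rest}{\upharpoonright}

\title{The least weight of a Lindel\"of, non D-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that the least weight of a Lindel\"of space which is not a D-space is the dominating number $\dd$. Every Lindel\"of $T_1$ space of weight less than $\dd$ is a D-space, while some 0-dimensional, Lindel\"of topological group of weight $\dd$ is not. We also show that every HFC space is a D-space, answering a question of Soukup and Szeptycki.
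\end{abstract}

\maketitle

\section{Introduction}

Since \emph{D-spaces} appeared in \cite{vdp}, the main question about them has been which covering properties imply property D; see the survey \cite{survey}. Arhangel'skii \cite{arh} asked whether the weak covering property aD already does. D.~Soukup refuted this in ZFC \cite{guess}, after showing that the existence of certain small counterexamples is independent of ZFC \cite{diff}. Behind that work stood a problem of van Douwen, number 14 on the list of Hru\v{s}\'ak and Moore \cite{hm}:\\

\textbf{Problem 14.} Is every regular Lindel\"of space a D-space?\\

Soukup and Szeptycki built a Hausdorff counterexample from $\diamondsuit$ \cite{ss1}, and Tsaban \cite{tsaban} has recently settled the problem. An early version of \cite{tsaban} gives a regular counterexample from CH, and states that one of cardinality $\omg$ exists iff $\dd=\omg$. A later version gives counterexamples in ZFC, among them a topological group.

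This leaves the task of finding where the implication breaks down. Aurichi proved that Menger spaces are D \cite{aur}, so Lindel\"of spaces of \emph{cardinality} less than $\dd$ are D. His theorem gives no bound in terms of \emph{weight}, since the irrationals are second countable and not Menger. In particular it does not decide whether ZFC provides a counterexample inside $2^{\omg}$. Our main result locates the threshold exactly, with no assumption on cardinal arithmetic.

\begin{thm}\label{main}
The least weight of a Lindel\"of, non D-space is $\dd$. More precisely:
\begin{enumerate}[(1)]
\item every Lindel\"of $T_1$ space of weight less than $\dd$ is a D-space;
\item there is a Lindel\"of subgroup of the Cantor cube $2^{\dd}$ which is not a D-space.
\end{enumerate}
\end{thm}

\begin{cor}
There is a Lindel\"of, non D-space of weight $\omg$ iff $\dd=\omg$. All Lindel\"of spaces of weight less than $2^\omega$ are D iff $\dd=2^\omega$; in particular this holds under Martin's Axiom.
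\end{cor}

Soukup and Szeptycki constructed, consistently, a Lindel\"of space which is not strongly D \cite{ss2}. In the same paper they asked:\\

\textbf{Problem 12.} Is every HFC space a D-space?\\

An idea from the proof of Theorem \ref{main}(1) answers this as well.

\begin{thm}\label{hfc}
Every HFC space is a D-space.
\end{thm}

The existence of a Lindel\"of, non D group in ZFC is due to Tsaban; what we claim in Theorem \ref{main}(2) is the optimal weight. Our proof is self-contained. It borrows from Tsaban's CH example, which builds on \cite{ss1,ss2}, the following way of defeating kernels: points are sets, the neighborhood of a point forbids one coordinate, and the coordinates forbidden by a closed discrete set all belong to one point. We have not compared our construction with his ZFC construction, and the two may have more in common. Building a kernel from closed discrete pieces inside decreasing closed sets is a standard method \cite{fs,note}. We do not determine the least cardinality of a regular Lindel\"of, non D-space, nor whether Theorem \ref{main}(1) extends to paracompact spaces.

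Sections \ref{defsec}, \ref{domsec} and \ref{dstsec} collect what we need about D-spaces, dominating families and analytic sets. In Section \ref{possec} we prove that
\begin{enumerate}[(a)]
\item on a Lindel\"of space, a neighborhood assignment with fewer than $\dd$ values has a kernel (Theorem \ref{few}),
\end{enumerate}
and we prove Theorem \ref{hfc}. In Section \ref{consec} we define a group $X\subseteq 2^{\dd}$. Section \ref{Dsec} shows that
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item $X$ is Lindel\"of (Theorem \ref{lind}),
\item $X$ is not a D-space (Theorem \ref{nond}),
\end{enumerate}
and ends with the proof of Theorem \ref{main}.

\section{Definitions}\label{defsec}

All spaces are $T_1$, except for the auxiliary topology $\tau$ of Section \ref{consec}. An \emph{open neighborhood assignment} (ONA) on $X$ is a function $U$ which gives each $x\in X$ an open set $U(x)\ni x$.

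\begin{dfn}
A \emph{kernel} for an ONA $U$ is a closed discrete $D\subseteq X$ with $X=\bigcup U[D]$. The space $X$ is a \emph{D-space} iff every ONA on $X$ has a kernel.
\end{dfn}

A set is closed discrete iff every point of the space has a neighborhood meeting it in a finite set. This gives the following.

\begin{clm}\label{union}
Let $F_0\supseteq F_1\supseteq\dots$ be closed sets with empty intersection, and let $D_n\subseteq F_n$ be closed discrete. Then $\bigcup_{n<\omega}D_n$ is closed discrete.
\end{clm}
\begin{proof}
Each point lies in some open set $X\setminus F_n$, and this set misses $D_m$ for all $m\geq n$.
\end{proof}

For a finite partial function $\sigma$ from $\lambda$ to $2$, let $[\sigma]=\{x\in 2^\lambda:\sigma\subseteq x\}$.

\begin{dfn}
An uncountable $X\subseteq 2^\lambda$ is \emph{HFC} iff $X\setminus\bigcup_{n<\omega}[\sigma_n]$ is countable whenever the finite partial functions $\sigma_n$ have pairwise disjoint domains of the same size.
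\end{dfn}

HFC spaces are hereditarily Lindel\"of; see \cite{juh}.

We identify $2^R$ with the power set $\pw(R)$, which is a compact group under symmetric difference. Its basic open sets are
$$[a,b]=\{K\subseteq R: a\subseteq K,\ b\cap K=\emptyset\}\qquad (a,b\subseteq R\text{ finite}).$$
By an \emph{elementary submodel} we mean one of $H(\theta)$ for a sufficiently large regular $\theta$.

\section{Notes on dominating families}\label{domsec}

We order the Baire space $\ww$ pointwise. The \emph{dominating number} $\dd$ is the least size of a cofinal subset of $(\ww,\leq)$, and $\omg\leq\dd\leq 2^\omega$; see \cite{blass}. Each set $\{u\in\ww:u\leq v\}$ is compact, and every compact subset of $\ww$ is contained in one of these. Both claims below are folklore.

\begin{clm}\label{branch}
Let $\mathcal{G}$ be a family of fewer than $\dd$ functions from $\omega^{<\omega}$ to $\omega$. There is $f\in\ww$ such that for every $g\in\mathcal{G}$ we have $f(n)\geq g(f\rest n)$ for some $n<\omega$.
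\end{clm}
\begin{proof}
The set $B_g=\{f: f(n)<g(f\rest n)\text{ for all }n\}$ consists of the branches of a finitely branching tree. So it is compact, and has an upper bound $v_g$. The family $\{v_g:g\in\mathcal{G}\}$ is not cofinal, hence some $f$ lies in no $B_g$.
\end{proof}

\begin{clm}\label{up}
If $C\subseteq\ww$ is closed, then so is $\{v\in\ww: u\leq v\text{ for some }u\in C\}$.
\end{clm}
\begin{proof}
Suppose that $v_k\to v$, $u_k\leq v_k$ and $u_k\in C$. The $v_k$ have a common upper bound, so a subsequence of the $u_k$ converges to some $u\in C$. Clearly $u\leq v$.
\end{proof}

\section{Fragments of descriptive set theory}\label{dstsec}

We will parametrize families of closed discrete sets by the Baire space. For this we use two classical facts.

\begin{thm}[{see \cite[Section 14]{kechris}}]\label{analytic}
The image of a Borel set under a Borel map between Polish spaces is analytic. Every nonempty analytic set is a continuous image of $\ww$.
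\end{thm}

For $s\in\omega^{<\omega}$ let $[s]=\{u\in\ww:s\subseteq u\}$. A \emph{rank function} for $S\subseteq\ww$ is a map $h:\omega^{<\omega}\to\omg$ such that $h(t)<h(s)$ whenever $s\subsetneq t$ and $|S\cap[t]|\geq 2$.

\begin{clm}\label{rank}
The following are equivalent for $S\subseteq\ww$:
\begin{enumerate}[(1)]
\item $S$ is closed discrete;
\item $S$ has finite intersection with every compact set;
\item $S$ has a rank function.
\end{enumerate}
\end{clm}
\begin{proof}
Conditions (1) and (2) are equivalent in any metric space. Condition (1) says that the countable tree $\{t:|S\cap[t]|\geq 2\}$ has no infinite branch. This holds iff the tree has a strictly order reversing map into $\omg$, which is (3).
\end{proof}

\section{Finding kernels}\label{possec}

In the next proof we discard many neighborhoods at each step without choosing their centers. Only at the end do we pass to a countable subcover and pick centers for its members.

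\begin{thm}\label{few}
Let $U$ be an ONA on a Lindel\"of space $X$ with $|U[X]|<\dd$. Then $U$ has a kernel.
\end{thm}
\begin{proof}
For $O\in U[X]$ let $X_O=\{x\in X:U(x)=O\}$, so $X_O\subseteq O$. For every closed $F\subseteq X$ fix finite sets $P^F_0\subseteq P^F_1\subseteq\dots\subseteq F$ such that the open sets $W^F_k=\bigcup U[P^F_k]$ cover $F$. Let
$$\ee(F)=\{O\in U[X]: X_O\cap F\not\subseteq W^F_k\text{ for all }k<\omega\}.$$
Define closed sets $F_s$ for $s\in\omega^{<\omega}$ by $F_\emptyset=X$ and
$$F_{s^\frown k}=F_s\setminus\Bigl(W^{F_s}_k\cup\bigcup\ee(F_s)\Bigr).$$

For every $O\in U[X]$ and $s\in\omega^{<\omega}$ there is $g_O(s)<\omega$ such that
$$X_O\cap F_{s^\frown k}=\emptyset\quad\text{for all }k\geq g_O(s).$$
Indeed, if $O\in\ee(F_s)$ then $g_O(s)=0$ works, because $X_O\subseteq O$. Otherwise $X_O\cap F_s\subseteq W^{F_s}_k$ for all large $k$. Apply Claim \ref{branch} to the functions $g_O$ to get $f\in\ww$, and write $H_n=F_{f\rest n}$. Every $X_O$ misses some $H_n$. Hence $\bigcap_{n<\omega}H_n=\emptyset$.

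It follows that the sets $W^{H_n}_{f(n)}$ and the members of the families $\ee(H_n)$, for $n<\omega$, together cover $X$. As $X$ is Lindel\"of, there are countable $\ee_n\subseteq\ee(H_n)$ with
$$X=\bigcup_{n<\omega}\Bigl(W^{H_n}_{f(n)}\cup\bigcup\ee_n\Bigr).$$
Fix $n$, enumerate $\ee_n$ as $\{O_k:k<|\ee_n|\}$, and pick
$$e_k\in (X_{O_k}\cap H_n)\setminus W^{H_n}_k.$$
Let $D_n=P^{H_n}_{f(n)}\cup\{e_k:k<|\ee_n|\}\subseteq H_n$. The open sets $W^{H_n}_k$ cover the closed set $H_n$, and each has finite intersection with $D_n$. So $D_n$ is closed discrete. Moreover $\bigcup U[D_n]=W^{H_n}_{f(n)}\cup\bigcup\ee_n$. By Claim \ref{union}, $\bigcup_{n<\omega}D_n$ is a kernel for $U$.
\end{proof}

For HFC spaces we again pick centers that escape along a countable cover.

\begin{proof}[Proof of Theorem \ref{hfc}]
Let $X\subseteq 2^\lambda$ be HFC. It suffices to consider an ONA of the form $U(x)=X\cap[\sigma_x]$. Call $Y\subseteq X$ \emph{removable} from a closed set $F$ if $Y\cap F\subseteq\bigcup U[D]$ for some closed discrete $D\subseteq F$. Compact sets are removable from every closed set.

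Let $M$ be a countable elementary submodel containing $X$ and $\langle\sigma_x:x\in X\rangle$. List the subsets of $X$ that belong to $M$ as $\langle Y_n:n<\omega\rangle$, each one infinitely often. Put $F_0=X$. Given $F_n\in M$, let $D_n\in M$ witness that $Y_n$ is removable from $F_n$ if this is so, and let $D_n=\emptyset$ otherwise. Put $F_{n+1}=F_n\setminus\bigcup U[D_n]$. By Claim \ref{union} it is enough to prove that the $F_n$ have empty intersection.

Suppose that $x\in\bigcap_{n<\omega} F_n$. Let $\rho=\sigma_x\rest M$, so $\rho\in M$. Let
$$E=\{z\in X:\rho\subseteq\sigma_z\text{ and }|\sigma_z|=|\sigma_x|\}\in M,$$
and for $z\in E$ let $b_z=\operatorname{dom}(\sigma_z\setminus\rho)$. Then $x\in E$ and $b_x\cap M=\emptyset$.

Fix $n$. Call an open $O\subseteq X$ \emph{thin} if some finite $c\subseteq\lambda$ meets $b_z$ for all $z\in E\cap F_n\cap O$. Let $Z\in M$ be the complement in $X$ of the union of the thin sets. Countably many thin sets cover $X\setminus Z$, and by elementarity we can take them and their witnesses $c$ in $M$. None of these sets contains $x$, since $b_x\cap M=\emptyset$. Thus $x\in Z$. If $Z$ were compact, it would have been removed at some stage, and $x$ with it. So $Z$ is not compact.

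Since $X$ is 0-dimensional and Lindel\"of, it has a partition into clopen sets infinitely many of which meet $Z$. These are not thin. So we can recursively pick points $z_j\in E\cap F_n$ $(j<\omega)$ in distinct pieces of the partition, with the sets $b_{z_j}$ pairwise disjoint. The set $D=\{z_j:j<\omega\}$ is closed discrete. As $X$ is HFC, the closed set $(F_n\cap[\rho])\setminus\bigcup U[D]$ is countable. Countable spaces are D, so the restriction of $U$ to this set has a kernel $D'$. Then $D\cup D'$ shows that $X\cap[\rho]$ is removable from $F_n$.

This holds for every $n$. Choosing $n$ with $Y_n=X\cap[\rho]$ we get $x\notin F_{n+1}$, a contradiction.
\end{proof}

\section{The construction}\label{consec}

Our space will be an ideal of countable sets, covered by $\dd$ compact families. The members of the ideal are sets of \emph{indices} of these same compact families, so the two have to be defined together.

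Let $A=\ww\times\omg$, and let $A_\delta=\ww\times\delta$ for $\delta<\omg$. We regard $A$ as the topological sum of $\omg$ copies of the Baire space, so each $A_\delta$ is Polish. Topological terms applied to subsets of $A$ refer to this topology, unless they carry the prefix $\tau$. The \emph{slices} of $K\subseteq A$ are the sets $K^\gamma=\{u:(u,\gamma)\in K\}$. A \emph{cell} is a set of the form $[s]\times\{\gamma\}$. Let $\Sigma_\delta$ be the countable family of cells contained in $A_\delta$, and let $T(K)$ be the family of cells meeting $K$. If $K$ is closed, then
\begin{equation}\label{rec}
K=\{z\in A:\text{every cell containing $z$ is in }T(K)\}.
\end{equation}

By recursion on $\delta<\omg$ we will choose sets $K_\delta(u)\subseteq A_\delta$ for $u\in\ww$. They determine the following objects.

\begin{dfn}\label{tau}
For $r=(v,\delta)\in A$ let
$$\cc_r=\{K: K\subseteq K_\delta(u)\text{ for some }u\leq v\}.$$
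For a finite set $p$ of cells let
$$G(p)=\{r\in A:\text{ no }K\in\cc_r\text{ meets every cell in }p\}.$$
Let $\tau$ be the topology on $A$ generated by the sets $G(p)$. Finite intersections of these sets, including $A$ itself, are called \emph{$\tau$-basic}.
\end{dfn}

The members of $\cc_{(v,\gamma)}$ are subsets of $A_\gamma$. Hence
\begin{equation}\label{low}
A_\delta\subseteq G(p)\quad\text{whenever }p\not\subseteq\Sigma_\delta.
\end{equation}
So the $\tau$-basic sets have only countably many traces on $A_\delta$. These traces depend only on the maps $K_\gamma$ for $\gamma<\delta$.

\begin{dfn}
A set $S\subseteq A$ is \emph{sparse} iff every point of $S$ has a $\tau$-neighborhood whose intersection with $S$ is finite. A set $K\subseteq A$ is \emph{small} iff
\begin{itemize}
\item $K$ is countable and closed discrete in $A$, and
\item $K$ is a union of finitely many sparse sets.
\end{itemize}
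A small set $K$ is \emph{$\delta$-small} iff $K\subseteq A_\delta$ and each slice $K^\gamma$, $\gamma<\delta$, has a rank function with values in $\delta$.
\end{dfn}

Thus the maps $K_\gamma$ for $\gamma<\delta$ already decide which sets are $\delta$-small.

\begin{prop}\label{param}
The maps $K_\delta$ can be chosen so that for every $\delta<\omg$:
\begin{enumerate}[(i)]
\item $\{K_\delta(u):u\in\ww\}$ is the family of all $\delta$-small sets;
\item $\{u\in\ww: K_\delta(u)\cap c\neq\emptyset\}$ is clopen for every cell $c$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $K_0(u)=\emptyset$ for all $u$. Suppose that $\delta>0$ and that the earlier maps satisfy (i) and (ii). For $\gamma<\delta$ we have
$$(v,\gamma)\notin G(p)\iff p\subseteq T(K_\gamma(u))\text{ for some }u\leq v.$$
By (ii) and Claim \ref{up} this is a closed condition on $v$. So the traces on $A_\delta$ of the $\tau$-basic sets form a countable family $\mathcal{B}$ of open subsets of $A_\delta$.

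Consider the triples $(a,e,h)$ in the Polish space $(A_\delta)^\omega\times\ww\times\delta^{\Sigma_\delta}$, where $\delta$ is discrete, which satisfy the following:
\begin{itemize}
\item $e$ has finite range;
\item for every $n$ there are $B\in\mathcal{B}$ and $m<\omega$ such that $a_n\in B$, and $a_k\in\{a_0,\dots,a_m\}$ whenever $a_k\in B$ and $e(k)=e(n)$;
\item if $c'\subsetneq c$ are in $\Sigma_\delta$ and $c'$ contains two distinct terms of $a$, then $h(c')<h(c)$.
\end{itemize}
All quantifiers range over countable sets, so these triples form a Borel set. The second condition says that each set $\{a_n:e(n)=j\}$ is sparse. By Claim \ref{rank}, the sets $\{a_n:n<\omega\}$ arising from such triples are exactly the nonempty $\delta$-small sets. The map $(a,e,h)\mapsto T(\{a_n:n<\omega\})$ into $\pw(\Sigma_\delta)$ is Borel, and $\emptyset$ is $\delta$-small too. By Theorem \ref{analytic} the set
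$$\{T(K):K\text{ is $\delta$-small}\}\subseteq\pw(\Sigma_\delta)$$
is analytic, and it is the range of a continuous map $u\mapsto T_u$ on $\ww$. By (\ref{rec}) there is a unique $\delta$-small set $K_\delta(u)$ with $T(K_\delta(u))=T_u$. Now (i) is clear and (ii) follows from continuity.
\end{proof}

Fix such maps, and fix a cofinal set $V\subseteq\ww$ of size $\dd$.

\begin{dfn}
Let $R=V\times\omg$, and let
$$X=\{K\subseteq R: K\text{ is small}\}$$
with the topology inherited from $\pw(R)$. For $r\in R$ let $X_r=\cc_r\cap\pw(R)$.
\end{dfn}

\begin{clm}\label{basic}
$X$ is a subgroup of $\pw(R)$, and every subset of a member of $X$ is in $X$. Moreover:
\begin{enumerate}[(a)]
\item $X=\bigcup\{X_r:r\in R\}$;
\item $r\notin K$ whenever $K\in X_r$;
\item each $X_r$ is compact;
\item if $r\in A$ and $e\subseteq A$ is a finite set with $e\notin\cc_r$, then $r$ has a $\tau$-neighborhood $O$ such that $e\notin\cc_{r'}$ for all $r'\in O$.
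\end{enumerate}
\end{clm}
\begin{proof}
Subsets and finite unions of small sets are small, which gives the first sentence. By Claim \ref{rank} every small set is $\delta$-small for some $\delta<\omg$. So (a) follows from Proposition \ref{param}(i) and the choice of $V$. For (b), note that $(v,\delta)\notin A_\delta$.

Let $r=(v,\delta)$. For $z\in A$ the set $\{u\leq v:z\in K_\delta(u)\}$ is compact, by (\ref{rec}) and Proposition \ref{param}(ii). Hence a set belongs to $\cc_r$ iff all its finite subsets do. So $X_r$ is closed in $\pw(R)$ when $r\in R$, which is (c).

For (d), let $p_k=\{[w\rest k]\times\{\gamma\}:(w,\gamma)\in e\}$. The sets
$$\{u\leq v:p_k\subseteq T(K_\delta(u))\}\qquad(k<\omega)$$
are compact and decreasing. A point $u$ in all of them would satisfy $e\subseteq K_\delta(u)$, by (\ref{rec}). So one of them is empty; that is, $r\in G(p_k)$ for some $k$. Since $e$ meets every cell in $p_k$, we can take $O=G(p_k)$.
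\end{proof}

\section{The Lindel\"of property and property D}\label{Dsec}

We first show that a small set cannot meet all reflections of a tuple in an elementary submodel. A tuple $t\in A^m$ \emph{avoids} $F\subseteq A$ if no coordinate of $t$ is in $F$. A \emph{box} is a product $O=O_1\times\dots\times O_m$ of $\tau$-basic sets.

\begin{lemma}\label{avoid}
Let $M$ be a countable elementary submodel containing $\langle K_\delta:\delta<\omg\rangle$, and let $1\leq m<\omega$. Suppose that $E\in M$, $E\subseteq A^m$, and some $t^*\in E$ avoids $M$. Then for every small $K$, some member of $E\cap M$ avoids $K$.
\end{lemma}
\begin{proof}
Let $\delta=M\cap\omg$. Given a box $O$, write each factor as a finite intersection of sets $G(p)$, and omit those with $p\not\subseteq\Sigma_\delta$. This gives a box $O'\supseteq O$ with $O'\in M$. As $A\cap M\subseteq A_\delta$, (\ref{low}) gives $O'\cap M\subseteq O$. So elementarity yields the following for every $Z\in M$, every box $O$ and every finite $F\subseteq A$:
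\begin{itemize}
\item[$(*)$] if some member of $Z\cap O'$ avoids $F\cap M$, then some member of $Z\cap O\cap M$ avoids $F$.
\end{itemize}

Let $E_0=E$. Let $E_{j+1}$ be the set of those $t\in E_j$ such that, for every box $O\ni t$ and every finite $F\subseteq A$, some member of $E_j\cap O$ avoids $F$. Each $E_j$ is in $M$. We have $t^*\in E_j$ for all $j$, by induction: if $t^*\in E_j\cap O$, then $t^*$ witnesses the hypothesis of $(*)$ for $Z=E_j$ and any finite $F$. In particular every $E_j\cap M$ is nonempty. Another application of $(*)$ shows:
\begin{itemize}
\item[$(**)$] if $t\in E_{j+1}$, $O\ni t$ is a box and $F\subseteq A$ is finite, then some member of $E_j\cap O\cap M$ avoids $F$.
\end{itemize}

Write $K=S_1\cup\dots\cup S_l$ with each $S_j$ sparse, and let $n=ml$. Suppose that no member of $E\cap M$ avoids $K$. For $k\leq n$ we choose tuples $t^k\in E_{n-k}\cap M$, decreasing boxes $O^k\ni t^k$, increasing finite sets $F^k\subseteq A$, and pairs $(i_k,j_k)$.
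\begin{itemize}
\item Start with any $t^0\in E_n\cap M$.
\item Given $t^k$, pick $(i_k,j_k)$ such that the $i_k$th coordinate of $t^k$ is in $S_{j_k}$. As $S_{j_k}$ is sparse, we can choose $O^k$ and $F^k$ with $O^k_{i_k}\cap S_{j_k}\subseteq F^k$.
\item If $k<n$, use $(**)$ to find $t^{k+1}\in E_{n-k-1}\cap O^k\cap M$ avoiding $F^k$.
\end{itemize}
If $k<k'\leq n$, then the $i_k$th coordinate of $t^{k'}$ lies in $O^k_{i_k}\setminus F^k$, so it is not in $S_{j_k}$. Hence the $n+1$ pairs $(i_k,j_k)$ are distinct. This is impossible, as there are only $ml=n$ such pairs.
\end{proof}

\begin{thm}\label{lind}
$X$ is Lindel\"of.
\end{thm}
\begin{proof}
Let $\mathcal{U}$ be an open cover of $X$. Let $Q$ be the set of pairs $(a,b)$ of finite subsets of $R$ such that $X\cap[a,b]$ lies in a member of $\mathcal{U}$. Take a countable elementary submodel $M$ containing $R$, $Q$ and $\langle K_\delta:\delta<\omg\rangle$. It suffices to show that the sets $[a,b]$ with $(a,b)\in Q\cap M$ cover $X$.

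Let $K\in X$. Then $K\cap M\in X$, so $K\cap M\in[a,b]$ for some $(a,b)\in Q$. Put $b_0=b\cap M$. Both $a$ and $b_0$ are in $M$, and $K\in[a,b_0]$. If $b=b_0$ we are done. Otherwise let $m=|b\setminus M|$ and
$$E=\{t\in R^m:(a,b_0\cup\{t_1,\dots,t_m\})\in Q\}\in M.$$
An enumeration of $b\setminus M$ belongs to $E$ and avoids $M$. By Lemma \ref{avoid}, some $t\in E\cap M$ avoids $K$. For $b'=b_0\cup\{t_1,\dots,t_m\}$ we have $(a,b')\in Q\cap M$ and $K\in[a,b']$.
\end{proof}

By Claim \ref{basic}(a) we can fix $\varphi:X\to R$ such that $K\in X_{\varphi(K)}$ for all $K\in X$.

\begin{lemma}\label{image}
If $D\subseteq X$ is closed discrete, then $\varphi[D]\in X$.
\end{lemma}
\begin{proof}
Let $S=\varphi[D]\subseteq R$. It is countable, by Theorem \ref{lind}.

We check that $S$ is closed discrete in $A$. Let $\gamma<\omg$, let $C\subseteq\ww$ be compact, and let $w\in V$ be an upper bound for $C$. If $\varphi(K)\in C\times\{\gamma\}$, then $K\in X_{\varphi(K)}\subseteq X_{(w,\gamma)}$. The last set is a compact subset of $X$, so it contains only finitely many members of $D$. Hence $S^\gamma\cap C$ is finite, and Claim \ref{rank} applies.

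It remains to see that $S$ is sparse. Let $r\in S$. Cover the compact set $X_r$ by finitely many sets $[a_i,b_i]$, $i<n$, each having finite intersection with $D$. Let
$$F=\bigcup_{i<n}(a_i\cup b_i),\qquad D_0=D\cap\bigcup_{i<n}[a_i,b_i].$$
Both sets are finite. Apply Claim \ref{basic}(d) to each $e\subseteq F$ with $e\notin\cc_r$, and intersect the resulting neighborhoods. We get a $\tau$-neighborhood $O$ of $r$ such that
$$\cc_{r'}\cap\pw(F)\subseteq\cc_r\quad\text{for all }r'\in O.$$
Suppose that $K\in D$ and $\varphi(K)\in O$. As $K\cap F\in\cc_{\varphi(K)}$, we get $K\cap F\in X_r$. So $K\cap F\in[a_i,b_i]$ for some $i<n$. Since $a_i\cup b_i\subseteq F$, also $K\in[a_i,b_i]$, and thus $K\in D_0$. Therefore $O\cap S$ is contained in the finite set $\varphi[D_0]$.
\end{proof}

\begin{thm}\label{nond}
$X$ is not a D-space.
\end{thm}
\begin{proof}
Let $U(K)=\{L\in X:\varphi(K)\notin L\}$ for $K\in X$. This is an ONA by Claim \ref{basic}(b). Let $D\subseteq X$ be closed discrete. By Lemma \ref{image}, $\varphi[D]$ is a point of $X$, and it lies in no $U(K)$ with $K\in D$. So $U$ has no kernel.
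\end{proof}

We can now put the two bounds together.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Fix a base of size less than $\dd$. Given an ONA, shrink each of its values to a member of this base that still contains the point. The new ONA has a kernel by Theorem \ref{few}, and this is a kernel for the original one.

(2) We have $|R|=\dd\cdot\omg=\dd$. By Claim \ref{basic} and Theorems \ref{lind} and \ref{nond}, $X$ is a Lindel\"of subgroup of $2^R$ which is not a D-space. Its weight is at most $\dd$, hence exactly $\dd$ by (1).
\end{proof}

\end{document}
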